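\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,braket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\End}{End}
\def\ot{\otimes}
\def\CC{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\st{\mathsf{s}}
\def\fn{\mathsf{f}}

\title{The best constant in the tensor quantum Wielandt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 82B20, 03D80, 16S37}

\begin{document}

\begin{abstract}
We determine the growth of the best constant in the quantum Wielandt theorem for PEPS. For every grid dimension $n\ge2$ and every physical dimension $d\ge 2$, it is a tower of busy beaver functions of height $(1+o(1))\,dD^{2n}$, where $D$ is the bond dimension.
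\end{abstract}

\maketitle

\section{Introduction}

In \cite{MSV}, Micha{\l}ek, Seynnaeve and Verstraete extended the quantum Wielandt theorem from matrix product states to projected entangled pair states (PEPS). Their result reads as follows. Let $\cA$ be a $d$-tuple of tensors in $(\CC^D)^{\ot 2n}$, and suppose that on some $n$-dimensional grid the contractions of these tensors span the whole boundary space. Then this already happens on a cube whose side depends only on $n$, $D$ and $d$. We write $C(n,D,d)$ for the smallest such side.

For $n=1$ this constant is polynomial in $D$ \cite{SPWC,MS}. For $n\ge2$ the proof rests on the Hilbert Basis Theorem and gives no estimate, and finding one is among the open problems in \cite{CGP}. For generic tensors with $d\ge 2^n$, a side of order $\log D$ suffices \cite{JC}. We know of no published estimate for the worst case.

Let $B(t)$ be the busy beaver function \cite{Rado}: the largest number of steps made by a halting Turing machine with $t$ states and two symbols, started on the blank tape. Let $B^h$ be its $h$-th iterate. We prove that for fixed $n\ge2$ and $d\ge2$,
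\[
B^{(1-o(1))\,dD^{2n}}(D)\ \le\ C(n,D,d)\ \le\ B^{\,dD^{2n}+2}(D)\qquad (D\to\infty).
\]
Thus the constant is not merely uncomputable: asymptotically, each of the $dD^{2n}$ entries of $\cA$ contributes one more application of $B$. This holds already for qubits, and it remains true whenever $d=o(D^2)$. For larger $d$ we obtain towers of polynomial height on both sides, but the heights do not match.

The upper bound counts irreducible components one dimension at a time. The same count is familiar from ordinal bounds for learning polynomial ideals, cf.~\cite{SV}. For the lower bound, we make one edge of the cube carry a graded algebra that tests a list of polynomials on almost all entries of $\cA$. The algebra comes from the self-simulation method of Durand, Romashchenko and Shen \cite{DRS}. Reading paths in a square complex as words is an idea used in \cite{IK}; compare also the finitely presented nil algebra of \cite{OAI}. Other problems on PEPS were shown to be undecidable in \cite{Scarpa}. The closest quantitative result we know is due to Shiraishi \cite{Shi}, who bounded a cutoff for frustration-freeness from below by a single busy beaver function.

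\section{PEPS and injective regions}

We write $[N]=\{0,\dots,N-1\}$. A tensor in $(\CC^D)^{\ot2n}$ has a lower and an upper leg in each of the $n$ directions. We regard these two legs as the row and column index of a matrix, so that contraction along a line of a grid is matrix multiplication.

\begin{definition}
Let $\cA\in((\CC^D)^{\ot2n})^d$. Place a tensor from $\cA$ at each vertex of an $N_1\times\dots\times N_n$ grid and contract the inner edges. The grid is an \emph{injective region} if the resulting tensors span the whole space of the outgoing edges. If there is such a grid, $\cA$ is \emph{injective}, and $\ell(\cA)$ is the smallest side of a cube that is an injective region. We let $C(n,D,d)$ be the maximum of $\ell(\cA)$ over all injective $\cA$.
\end{definition}

We use two facts from \cite[Section 3]{MSV}: a grid containing an injective region is an injective region, and $C(n,D,d)$ is finite. To treat the faces of a cube, we also need tensors with an extra leg.

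\begin{definition}
Let $\cB\subseteq O\ot\End(H_1)\ot\dots\ot\End(H_m)$ be a subspace. Place elements of $\cB$ on an $m$-dimensional grid and contract the inner edges, leaving the outgoing edges and all legs $O$ open. If the results span the whole space, $\cB$ is \emph{full} on this grid. We call $\cB$ \emph{full} if it is full on some cube.
\end{definition}

\begin{example}
For $m=1$ we compute in the algebra $T(O)\ot\End(H_1)$, where $T(O)$ is the tensor algebra. Then $\cB$ is full if $\cB^k=O^{\ot k}\ot\End(H_1)$ for some $k$. We call the basis vectors of $O$ \emph{letters} and their products \emph{words}.
\end{example}

\begin{remark}\label{rem:open}
Fullness on a given grid is a Zariski open condition on a spanning tuple of $\cB$. By gluing, it passes from the cube of side $N$ to all cubes whose side is a multiple of $N$.
\end{remark}

We need full subspaces of small dimension in which many prescribed entries vanish. Put $\kappa=8n$. Call a subspace $\cP\subseteq\End(H)$ \emph{rich} if $H=K\oplus K'$ with $\dim K=\kappa^2$, and:
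\begin{enumerate}
\item[(i)] $\cP$ contains all operators with image in $K$ and all operators vanishing on $K'$;
\item[(ii)] any $\dim H$ distinct nonzero numbers are the eigenvalues of some $\Omega\in\cP$ preserving $K$ and $K'$.
\end{enumerate}
As in \cite{JC}, our examples factor over the lines of the grid.

\begin{lemma}\label{lem:full}
Let $m\le n$, let $\cP_i\subseteq\End(H_i)$ be rich, and let $u=\dim O$. Then $O\ot\cP_1\ot\dots\ot\cP_m$ contains a full subspace of dimension
\begin{enumerate}
\item[(a)] at most $2$, if $u=1$;
\item[(b)] at most $3u/2$, if $u\ge\kappa^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi=\max_i\dim H_i$.

(a) Fix distinct primes $p_1,\dots,p_m$ and a root of unity $\omega$ of order $M=2^{\chi+2}$. Choose $\Omega_i$ as in (ii), with eigenvalues $\omega^{2^x}$, $1\le x\le\dim H_i$. Take an eigenbasis $e_1,\dots,e_q$ with $e_1,e_2\in K$, write bras in the dual basis, and put
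\[
w=e_1+\sum_{x\ge3}e_x,\qquad v=(2-q)e_1+(1-q)e_2+\sum_{x\ge3}e_x .
\]
Then $\Pi=\ket{e_1+e_2}\bra{w}+\ket{v}\bra{e_1-e_2}$ is idempotent. Hence $T_i=1+(\zeta-1)\Pi$ has order $p_i$, where $\zeta$ is a primitive $p_i$-th root of unity. By (i), $\Omega_iT_i\in\cP_i$.

The ratios of distinct eigenvalues of $\Omega_i$ are pairwise different. So the span of the operators $\Omega_i^j\Pi\Omega_i^{-j}$ contains every off-diagonal matrix unit occurring in $\Pi$. These include the units at $(1,x),(2,x),(x,1),(x,2)$ for all $x\ge3$. Therefore products of the operators $T_{i,j}=\Omega_i^jT_i\Omega_i^{-j}$ span $\End(H_i)$.

We claim that $A_0=\bigotimes_i\Omega_i$ and $A_1=\bigotimes_i\Omega_iT_i$ span a full subspace. Consider a grid whose sides are divisible by $M$. A line in direction $i$ carries the ordered product of the $T_{i,j}$, taken over the positions $j$ at which it meets $A_1$. Call the grid an \emph{$i$-block} if the span of its contractions contains all tensors that are arbitrary on the lines in direction $i$ and the identity on all other lines.

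Take side $M$ in direction $i$ and side $Mp$ in the other directions, where $p>\max_k p_k$. For each $k\ne i$ choose a set $X_k$ of $p_k$ coordinates that are congruent modulo $M$. In the $j$-th layer perpendicular to direction $i$, place $A_1$ on $\prod_k X_k$, and place $A_0$ everywhere else. The lines in direction $i$ through $\prod_k X_k$ then carry $T_{i,j}$, and all other lines carry the identity.

Since $p_k\neq p_i$, the indicator vectors of the $p_k$-element subsets of a $p$-element set span $\mathbb{F}_{p_i}^{\,p}$. Stacking such grids in direction $i$, we can therefore put $T_{i,j}$ on any single line in direction $i$ and the identity on all other lines. So a long stack is an $i$-block. Juxtaposing copies, we find one cube that is an $i$-block for every $i$. Arrange $m^m$ such cubes in a larger cube, and use the one at $(a_1,\dots,a_m)$ as an $i$-block for $i\equiv\sum_k a_k \pmod m$. Every line meets exactly one block of its own direction, which proves the claim.

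(b) Choose any $\Omega_i$ as in (ii) with positive eigenvalues. Let $\ket{\xi}$ be the sum of an eigenbasis and $\bra{\xi}$ the sum of the dual basis. Name the eigenvectors in $K$ as $k_{\alpha\beta}$, with $\alpha,\beta\in[\kappa]$. Split the letters into $\lceil u/\kappa^2\rceil$ groups, and name the letters of each group $a_{\alpha\beta}$, using distinct pairs $(\alpha,\beta)$.

Take the $u$ tensors $a\ot\Omega_1\ot\dots\ot\Omega_m$. For each direction $i$, each group, each $\alpha$ and each $\beta$, add
\begin{equation}\label{eq:extra}
\sum_{\beta'}a_{\alpha\beta'}\ot\ket{\xi}\bra{k_{\alpha\beta'}}
\qquad\text{and}\qquad
\sum_{\alpha'}a_{\alpha'\beta}\ot\ket{k_{\alpha'\beta}}\bra{\xi},
\end{equation}
tensored with $\Omega_k$ in the directions $k\ne i$. We have added at most $2m\kappa\lceil u/\kappa^2\rceil\le u/2$ tensors.

Prescribe a letter at every vertex of the cube of side $N=2m\chi u$. Reserve each vertex for the direction given by its coordinate sum modulo $m$. On a line in direction $i$, some letter $a_{\alpha\beta}$ occurs at $2\chi$ vertices reserved for $i$. Put the first tensor of \eqref{eq:extra} at one of the first $\chi$ of them, say at position $j$. Put the second at one of the last $\chi$, say at position $j'$. Do this for all lines, and fill the remaining vertices with $a\ot\bigotimes_k\Omega_k$, where $a$ is the prescribed letter.

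Only the terms with $\alpha'=\alpha$ and $\beta'=\beta$ survive. So we obtain exactly the prescribed letters, and the line carries a nonzero multiple of $\Omega_i^{j-1}\ket{\xi}\bra{\xi}\Omega_i^{N-j'}$. Generalized Vandermonde matrices with distinct positive nodes are nonsingular, so these operators span $\End(H_i)$ as $j$ and $j'$ vary. The choices on different lines are independent.
\end{proof}

\section{Quadratic algebras}

For a graded algebra $R$ generated in degree one, put $\delta(R)=\sup\{k\mid R_k\ne0\}$. In this section we build algebras for which $\delta$ is finite but very large.

\begin{definition}
A \emph{square network} of size $Q\ge 2$ is a subdivision of $[0,Q]^2$ into unit squares, with a finite-dimensional space $W_e$ on each unit side $e$, and a linear map
\[
\phi\colon W_{\mathrm{west}}\ot W_{\mathrm{south}}\to W_{\mathrm{north}}\ot W_{\mathrm{east}}
\]
for each square. We require that the $i$-th side from the left on the top boundary and the $i$-th side from the top on the right boundary carry the same space $W_i$.
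\end{definition}

A network defines two quadratic algebras. Put $W'=W_1\ot\dots\ot W_Q$. Composing all maps $\phi$ gives a linear map from the space of the left and bottom boundaries to $W'\ot W'$. The \emph{coarse algebra} $R'$ is $T(W')$ modulo the ideal generated by its image.

Now orient all sides east or south, and glue the top boundary to the right boundary by matching their $i$-th sides. We obtain a directed graph. The glued sides form a cycle, the \emph{rim}, on which $(0,Q)$, $(Q,Q)$ and $(Q,0)$ become one vertex $*$. The \emph{fine algebra} $R$ is generated by $\bigoplus_eW_e$, summed over the arrows of this graph, with the relations:
\begin{enumerate}
\item[(R1)] $W_eW_{e'}=0$, unless $e'$ starts where $e$ ends;
\item[(R2)] $yy'=\phi(y\ot y')$ for $y\in W_{\mathrm{west}}$, $y'\in W_{\mathrm{south}}$, in every square;
\item[(R3)] $W_{\mathrm{west}}W_{\mathrm{south}}=0$ in the bottom left square.
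\end{enumerate}

\begin{lemma}\label{lem:sim}
We have $\delta(R)\ge Q\,\delta(R')$. If $\delta(R')$ is finite, then so is $\delta(R)$.
\end{lemma}

\begin{proof}
Modulo (R1), only products along paths remain. A \emph{corner} in a path is the west side of a square followed by its south side. We use (R2) to rewrite corners. This terminates, because each step moves arrows to the northeast and arrows on the rim never move. Distinct corners are disjoint, so the result does not depend on the order of the steps.

A path can leave the rim only by going south, and can return only by going east. Hence a path without corners between two rim vertices stays on the rim. Modulo (R1) and (R2), the closed paths at $*$ therefore give exactly the positive part of $T(W')$.

A closed path at $*$ that contains the corner in (R3) runs along the entire left and bottom boundary. Rewriting this piece applies the map of the network. So the closed paths at $*$ of length $Qk$ span a copy of $R'_k$ in $R$, which proves the inequality.

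Finally, every path of length $2Q$ meets the rim. A long path thus contains a long subpath between rim vertices. After rewriting, this subpath contains a long closed path at $*$.
\end{proof}

Fix a Turing machine $E$ which, on an input $\sigma\in\{0,1\}^\mu$, prints a finite or infinite list of integer polynomials in variables $x_w$, $w\in\{0,1\}^\mu$. Each is written out as a sum of signed products of variables. For a complex point $x=(x_w)$, let $\tau(x)$ be the first time by which $E$ has printed a polynomial that does not vanish at $x$.

\begin{definition}
A \emph{register} for $x$ consists of spaces $Y_0,\dots,Y_\mu$ with $Y_0=Y_\mu=\CC$, and maps $G_{t,0},G_{t,1}\colon Y_{t-1}\to Y_t$, such that $G_{\mu,w_\mu}\cdots G_{1,w_1}=x_w$ for all $w$.
\end{definition}

In the \emph{standard register}, $Y_t$ has basis $\{0,1\}^t$ for $t<\mu$, the map $G_{t,\beta}$ appends the bit $\beta$, and the last map returns $x_w$.

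\begin{proposition}\label{prop:alg}
Suppose that $x_{0\dots0}=1$ and $\tau(x)<\infty$, and fix a register for $x$. There is a square network of size $2^{O(\sqrt\mu)}$ whose fine algebra satisfies $\tau(x)\le\delta(R)<\infty$. Each side carries either some $Y_t$ with $0<t<\mu$, or an \emph{ordinary} space of dimension $O(1)$. The squares involving these $Y_t$ are of the forms
\begin{equation}\label{eq:stair}
Y_{t-1}\ot\CC^2\to Y_t\ot\CC,\quad y\ot e_\beta\mapsto G_{t,\beta}y\ot 1,
\qquad\text{and}\qquad \mathrm{id}\colon\CC\ot Y_t\to\CC\ot Y_t .
\end{equation}
The implied constants depend only on $E$.
\end{proposition}

\begin{proof}
We adapt the fixed-point construction of \cite{DRS}. Fix a one-tape universal machine $\mathcal U$ with polynomial overhead. Let $q$ be a program, and let $k$ be a large integer with $k\ge|q|$ and $k^2\ge\mu$. Put $Q=2^k$ and $s=k^3$. We define a network $\Sigma(q,k)$ of size $Q$, row by row from the bottom. Sides that transmit nothing carry $\CC$.
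\begin{enumerate}
\item The first row receives a string $a\in\{0,1\}^{3s}$ from below. It outputs the sum, over $y\in\{0,1\}^{3s}$, of the initial configurations of $\mathcal U$ with program $q$ and input $(q,\sigma,k,a,y)$. Each square writes one cell.
\item Each of the next $Q/2$ rows performs one step of $\mathcal U$, repeating halted configurations. We use the usual Wang tiles: horizontal sides carry cell contents, and vertical sides carry a moving head or a blank. An entry of $\phi$ is $1$ if its four indices form a tile, and $0$ otherwise. On the left and right boundary only the blank is allowed.
\item The next row reads the start of the tape as $(g,g',w^1,\dots,w^k,\epsilon)$, where $g,g'\in\{0,1\}^s$, $w^i\in\{0,1\}^\mu$ and $\epsilon\in\{0,\pm1\}$. It passes the strings upwards, multiplies by $\epsilon$, and sends every symbol in the other cells to $1\in\CC$.
\item A staircase of squares \eqref{eq:stair}, alternately of the first and second form, climbs through the $k\mu$ columns holding $w^1,\dots,w^k$. It consumes these bits and multiplies by $x_{w^1}\cdots x_{w^k}$.
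\item The bits of $g$ go straight to the top. The $i$-th bit of $g'$ turns east in the $i$-th row from the top.
\end{enumerate}
Thus $W'=(\CC^2)^{\ot s}$. If $\mathcal U$ always halts in time with an output of the stated form, the map of the network is
\begin{equation}\label{eq:map}
a\mapsto\sum_y\epsilon\,x_{w^1}\cdots x_{w^k}\;g\ot g',
\end{equation}
whichever register is used.

Let $R(q,k)$ be the fine algebra for the standard register. A generator of $R(q,k+1)$ is a side together with a basis vector. It takes $O(k)+\mu$ bits, so we may encode it in $\{0,1\}^s$. Consider the following elements of $W'\ot W'$:
\begin{itemize}
\item the relations (R1)--(R3) of $R(q,k+1)$, written on pairs of generators;
\item $gg'$, whenever $g$ or $g'$ does not encode a generator;
\item $F(x)\,gg'$, for all $g,g'$ and all $F$ printed by $E$ on $\sigma$ within $k$ steps.
\end{itemize}
Index these elements by $a$ and their terms by $y$. Give unused indices the sign $\epsilon=0$, and pad monomials with $x_{0\dots0}$. The list then has the form \eqref{eq:map}.

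The term with index $(a,y)$ can be computed from $(q,\sigma,k,a,y)$ in time polynomial in $k$. Indeed, the map in a square of $\Sigma(q,k+1)$ is determined by its position, by $k$ and $\sigma$, and by the text of $q$, without running $q$. Let $p$ be a program for this computation, and take $q=p$. There is $k_0=O(\sqrt\mu)$ such that for all $k\ge k_0$ the network is defined and $\mathcal U$ halts within $2^{k-1}$ steps. For these $k$, the coarse algebra $R'(p,k)$ is presented by the list above.

Put $k_1=\max(\tau(x),k_0)$. Then $\delta(R'(p,k_1))=1$, so $2^{k_1}\le\delta(R(p,k_1))<\infty$ by Lemma \ref{lem:sim}. For $k_0\le k<k_1$ the elements $F(x)gg'$ vanish, so $\delta(R'(p,k))=\delta(R(p,k+1))$. By Lemma \ref{lem:sim} and descending induction on $k$, the network $\Sigma(p,k_0)$, built with the given register, has the required properties.
\end{proof}

\section{From algebras to PEPS}

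We fix $n\ge2$, take $D$ large and let $2\le d\le D^2/2$. Put
\[
b=\lfloor(D-D^{3/4})^{1/3}\rfloor,\qquad u=(D-7b)^{n-1},\qquad r=du-\lceil D^{n-5/4}\rceil,
\]
\begin{equation}\label{eq:h}
h=r\bigl(ub^5(b-1)-r\bigr)\ \ge\ \Bigl(1-\frac d{D^2}-O(D^{-1/4})\Bigr)\,dD^{2n}.
\end{equation}
This section proves that a PEPS can test arbitrary polynomials in $h$ parameters.

\begin{proposition}\label{prop:peps}
Let $E$ be a Turing machine which, on input $(D,d)$, prints integer polynomials in $h$ variables. Let $D$ be large in terms of $n$ and $E$. Then for every $x\in\CC^h$ with $\tau(x)<\infty$ there is an injective $\cA\in((\CC^D)^{\ot2n})^d$ with $\ell(\cA)>\tau(x)$.
\end{proposition}

\subsection*{The register}
Let $W=(\CC^b)^{\ot3}\ot\CC^u\ot(\CC^b)^{\ot3}$, with basis $e_i$, $i=(i_1,\dots,i_7)$. A \emph{box} is a product of seven sets of coordinates. The coordinate projection onto a box is a product operator on $W$.

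Let $\Delta=\{i\mid i_1+i_5=b-1\}$. Let $J$ consist of the lexicographically last $r$ indices outside $\Delta$, and let $I$ consist of the other indices outside $\Delta$. Then $0\in I$, and both $\Delta$ and $I$ are unions of $O(b)$ boxes. Since $|I||J|=h$, we may write $x=(x_{ij})_{i\in I,j\in J}$. Put
\[
l_j=e_j-\sum_{i\in I}x_{ij}e_i,\qquad W_\Delta=\langle e_i\mid i\in\Delta\rangle,\qquad \overline W=W/(W_\Delta+\langle l_j\mid j\in J\rangle).
\]
The vectors $e_i$, $i\in I$, form a basis of $\overline W$.

We define a register of length $\mu=14\lceil\log_2u\rceil$, with $Y_{\mu/2}=\overline W$ and all other intermediate spaces equal to $W$. It starts from $e_0$. Each of the first $\mu/2$ maps appends a binary digit to one coordinate: it acts on one factor by $e_v\mapsto e_{2v+\beta}$, or by zero if $2v+\beta$ is out of range. In this way the binary expansion of an index $j$ produces $e_j$. We pass to $\overline W$ and identify it with $\langle e_i\mid i\in I\rangle\subset W$. The last $\mu/2$ maps are the transposed operators in reverse order, and they extract the coefficient of a chosen $e_i$.

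Every $x_{ij}$ is thus one of the values $x_w$ of this register, and $x_{0\dots0}=1$. We encode $(D,d)$ in $\mu$ bits and let $E$ rename its variables accordingly, which only delays its output. Proposition \ref{prop:alg} gives a network of size $D^{o(1)}$ whose fine algebra satisfies
\begin{equation}\label{eq:delta}
\tau(x)\le\delta(R)<\infty .
\end{equation}

Let $\Lambda$ contain one label for each basis vector of each ordinary side, and one for each side carrying $W$ or $\overline W$. Let $\overline\Lambda$ be the labels of the sides carrying $\overline W$. Then $|\Lambda|=D^{o(1)}$, and there is a natural surjection $\CC^\Lambda\ot W\to R_1$. For an ordinary label $\lambda$, it sends $\lambda\ot e_0$ to the corresponding generator and all other $\lambda\ot e_i$ to zero.

\subsection*{The letters}
Split $V=\CC^D$ into coordinate subspaces $V'\oplus V''$ with $\dim V''=7b$. Let $U=V^{\ot(n-1)}$. The $u$ letters of $Z=(V')^{\ot(n-1)}$ get \emph{type} $4$. In $(V'')^{\ot(n-1)}$ we choose $|\Lambda|$ letters of type $0$, and $b$ letters of each of the types $1,2,3,5,6,7$. These are the \emph{control letters}. All remaining letters are \emph{void}.

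The words of type $01234567$ span a copy of $\CC^\Lambda\ot W$. We obtain surjections
\[
\pi_k\colon U^{\ot8k}\to R_k,
\]
which vanish on all words not of type $(01234567)^k$. Call a word \emph{regular} if its types increase by one modulo $8$ at each step.

An \emph{elementary space} is the image of a map $\sum_{t=1}^{T}F_{t,1}\ot\dots\ot F_{t,L}$ with $T=O(1)$ and $2\le L\le16$. Here each position $j$ has a type, and the $F_{t,j}$ are endomorphisms of the span of the letters of that type. We require that type $4$ occurs neither at an end nor twice in a row. Let $\cR\subset T(U)$ be the ideal generated by:
\begin{enumerate}
\item[(G1)] the void letters;
\item[(G2)] the words $cz_1\cdots z_tc'$, with $t\ge2$, control letters $c,c'$ and letters $z_i\in Z$;
\item[(G3)] the elements $\lambda\ot l_j$, for $\lambda\in\overline\Lambda$ and $j\in J$;
\item[(G4)] the irregular words $cc'$ and $czc'$; the spaces $\lambda\ot W_\Delta$ for $\lambda\in\overline\Lambda$; the elements $\lambda\ot e_i$ for ordinary $\lambda$ and $i\ne0$; and lifts of (R1)--(R3).
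\end{enumerate}

The generators (G4) can be taken to be $D^{1/3+o(1)}$ elementary spaces. This is clear for the irregular words. For the others, fix the labels and split the index sets into boxes. In \eqref{eq:stair} the register stays in the same tensor factor and is acted on by a product operator, so each lift of (R2) is a sum of $O(1)$ product maps. By construction and \eqref{eq:delta}:
\begin{enumerate}
\item[(P1)] each $\pi_k$ vanishes on $\cR\cap U^{\ot 8k}$;
\item[(P2)] for each $t_0$, the ideal generated by $\cR$ and $Z^{\ot t_0}$ contains all long words.
\end{enumerate}
For (P2), note that a word outside this ideal is regular between its first and last control letter, and that these letters lie within $t_0$ of its ends.

\subsection*{The bond}
Let $H=\CC^D$, with basis states $0,\dots,D-1$. Put $\st=0$, $\fn=D-1$ and $\bar b=\lceil D^{1/3}\rceil$. The first $\bar b^2$ states are \emph{initial} and the last $\bar b^2$ are \emph{final}. Among the others we choose $b^3$ \emph{data states}, indexed by $[b]^3$, and $O(D^{2/3})$ \emph{working states}, specified below. At least $D^{3/4}/2$ states remain, and we call them \emph{spare}.

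Let $\cP\subset\End(H)$ be spanned by the matrix units with a spare row or column, and the diagonal units at non-working states. This space is rich. Indeed, let $K$ be spanned by $\kappa^2$ spare states and $K'$ by all other states. Pair each working state with its own spare state in $K'$. For (ii), take $\Omega$ diagonal except for a block $\left(\begin{smallmatrix}0&1\\-\alpha\beta&\alpha+\beta\end{smallmatrix}\right)$, with eigenvalues $\alpha$ and $\beta$, on each pair.

We now define families of tensors in $U\ot\End(H)$ whose products spell the generators of $\cR$ on the way from $\st$ to $\fn$. Different families use different working states.

For each elementary space in (G4), take working states $(t,j)$ for $0<j<L$, and put $(t,0)=\st$ and $(t,L)=\fn$. For each position $j$ and each letter $a$ of its type, take
\begin{equation}\label{eq:el}
\sum_tF_{t,j}a\ot\ket{t,j-1}\bra{t,j}.
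\end{equation}

For (G2), take working states $\gamma_1,\gamma_2,\gamma_3$ and put $S=\ket{\gamma_1}\bra{\gamma_2}+\ket{\gamma_2}\bra{\gamma_3}+\ket{\gamma_3}\bra{\gamma_3}$. For control letters $c$ and letters $a\in Z$, take
\begin{equation}\label{eq:run}
c\ot\ket{\st}\bra{\gamma_1},\qquad a\ot S,\qquad c\ot\ket{\gamma_3}\bra{\fn}.
\end{equation}

For (G3), take working states $()_-$, $(i_1)_-$, $(i_1,i_2)_-$, $(i_6,i_7)_+$ and $(i_7)_+$. Let $(i_1,i_2,i_3)_-$ be the data state $(i_1,i_2,i_3)$, let $(i_5,i_6,i_7)_+$ be the data state $(b-1-i_5,i_6,i_7)$, and put $()_+=\fn$. Take $\lambda\ot\ket{\st}\bra{()_-}$ for $\lambda\in\overline\Lambda$, together with
\begin{align*}
&\sum e_{i_k}\ot\ket{(i_1,\dots,i_{k-1})_-}\bra{(i_1,\dots,i_k)_-}&&(k=1,2,3),\\
&\sum e_{i_k}\ot\ket{(i_k,\dots,i_7)_+}\bra{(i_{k+1},\dots,i_7)_+}&&(k=5,6,7).
\end{align*}
Here $e_{i_k}$ is a letter of type $k$, and the sums run over all displayed indices $i$. For $l=\sum_il(i)e_i\in W$, put
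\[
\hat l=\sum_il(i)\,e_{i_4}\ot\ket{(i_1,i_2,i_3)_-}\bra{(i_5,i_6,i_7)_+}.
\]
The product of these eight tensors, in the order of their types, is $\lambda\ot l\ot\ket{\st}\bra{\fn}$. If $z\in Z$ and $y$ is a data state, then $z\ot\ket{y}\bra{y}=\hat l$ for some $l\in W_\Delta$.

Let $\cC$ be the list of all tensors above that carry control letters. It has $D^{2/3+o(1)}$ elements. Number the letters of $Z$ as $z_1,\dots,z_u$, and the elements of $J$ as $j_1,\dots,j_r$. For $1\le k\le r$ we define $M'_k$ to be $\hat l_{j_k}$, plus, if $k\le u$, the sum of all tensors \eqref{eq:el} with $a=z_k$ and of $z_k\ot S$. Finally, let $\cM\subset U\ot\End(H)$ be spanned by:
\begin{enumerate}
\item[(M1)] $a\ot\ket{y}\bra{y'}$, where $a$ is any letter, and $y$ is final or $y'$ is initial;
\item[(M2)] $a\ot\End(H)$, where $a$ is void;
\item[(M3)] $Z\ot\cP$;
\item[(M4)] $\cC$ and $M'_1,\dots,M'_r$.
\end{enumerate}

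The next two lemmas show that $\cM$ is full, but only on very long segments.

\begin{lemma}\label{lem:sound}
The map $\pi_k$ vanishes on $\bra{\st}\cM^{8k}\ket{\fn}$.
\end{lemma}

\begin{proof}
Consider a product of spanning tensors. We may assume that their types are $(01234567)^k$. On each bond, insert the sum of the three projections onto the initial, the final and the remaining states, and expand. In each term, look at the stretch that ends at the first final bond and starts at the last initial bond before it.

Tensors (M1) contribute zero in this stretch. At its control positions only $\cC$ remains, and $\cC$ avoids spare states. As type $4$ never occurs twice in a row, no spare state occurs in the stretch. So tensors (M3) contribute only through diagonal entries at data states, that is, as $\hat l$ with $l\in W_\Delta$.

Different families have no intermediate state in common, so the stretch runs through a single family. It therefore equals $\rho\ot\ket{\st}\bra{\fn}$ with $\rho\in\cR$, and (P1) finishes the proof.
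\end{proof}

\begin{lemma}\label{lem:edge}
The space $\cM$ contains a full subspace of dimension at most $du$.
\end{lemma}

\begin{proof}
Take $\Omega$ in the block form above, with distinct positive eigenvalues. Since $r\ge3u/2$, the proof of Lemma \ref{lem:full}(b) gives $M_1,\dots,M_r\in Z\ot\cP$ spanning a full subspace of $Z\ot\End(H)$. Here $M_k=z_k\ot\Omega$ for $k\le u$, and the other $M_k$ are supported on spare rows and columns.

The polynomial $\bra{\gamma_1}(\Omega+\varepsilon S)^t\ket{\gamma_3}$ in $\varepsilon$ has leading coefficient $1$ for $t\ge2$. By Remark \ref{rem:open} we can thus fix $t_0$ and $\varepsilon\ne0$ with two properties. The span of the $M_k+\varepsilon M'_k$ is full on the segment of length $t_0$, and the above polynomials are nonzero at $\varepsilon$ for $2\le t<t_0$.

For $j\in[\bar b]$ put
\[
L_j=\sum_y\ket{\bar by+j}\bra{y},\qquad L'_j=\sum_y\ket{\fn-y}\bra{\fn-\bar by-j},
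\]
where the sums run over $y\ge0$ with $\bar by+j<D$. Let $\cN\subset\cM$ be spanned by the $M_k+\varepsilon M'_k$, by $\cC$, by $a\ot\ket{\st}\bra{\fn}$ for void $a$, and by $a\ot L_j$ and $a\ot L'_j$ for all letters $a\notin Z$. There are $O(D^{n-5/3})$ letters outside $Z$, so
\[
\dim\cN\le r+D^{2/3+o(1)}+O(D^{n-4/3})\le du .
\]
We show in three steps that $\cN$ is full.

First, $\cN\End(H)=\End(H)\cN=U\ot\End(H)$. For $Z$ this follows from fullness, and for the other letters from $\sum_jL_jL_j^T=\sum_j(L'_j)^TL'_j=1$. Hence
\[
\cI=\bigoplus_{k\ge1}\{p\in U^{\ot k}\mid p\ot\End(H)\subseteq\cN^k\}
\]
is a two-sided ideal. It contains $Z^{\ot t_0}$, and we must show that it contains all long words.

Second, for $k\le u$ the tensor $M_k+\varepsilon M'_k$ acts on each initial or final state, from either side, as a nonzero multiple of $z_k$. Also $\bra{\st}L_0=\bra{\st}$ and $L'_0\ket{\fn}=\ket{\fn}$. Hence $\cJ=\bigoplus_k\bra{\st}\cN^k\ket{\fn}$ is a two-sided ideal. It contains (G1) and $Z^{\ot t_0}$, and by the choice of $\varepsilon$ it contains (G2).

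It also contains (G4). Indeed, multiply the tensors \eqref{eq:el}, using $M_k+\varepsilon M'_k$ at the positions with $a=z_k$. The two neighbouring tensors select exactly the intended summand of $\varepsilon M'_k$. In the same way the family for (G3) gives $\varepsilon\lambda\ot l_{j_k}$ modulo $\lambda\ot W_\Delta$. So $\cJ\supseteq\cR$, and by (P2) it contains all long words.

Third, let $v$ be a word with at least three letters outside $Z$, and let $y=y_0+\bar by_1+\bar b^2y_2$ be any state. Use $L_{y_0},L_{y_1},L_{y_2}$ at the first three such letters, and $M_k+\varepsilon M'_k$ at the letters $z_k$ between them. Since $\bar b^3\ge D$, this piece of $v$ carries a nonzero multiple of $\ket{y}\bra{\st}$. The first step lets us add the preceding letters, and the second lets us add the following ones. Thus $v\ot\ket{y}\bra{\st}\in\cN^{|v|}$ for all $y$. Symmetrically, $v\ot\ket{\fn}\bra{y}\in\cN^{|v|}$ for all $y$.

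A long word without $t_0$ consecutive letters from $Z$ has the form $vpv'$, with $v,v'$ as in the third step and $p\in\cJ$. It therefore lies in $\cI$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:peps}]
Write $(\CC^D)^{\ot2n}=U\ot\End(H)\ot U$. The middle factor holds the two legs in direction $1$. The first and last factors hold the lower and the upper legs in the directions $2,\dots,n$. Put $\cL=\cM\ot U$.

Let $\cA\in\cL^d$ and $k=\delta(R)$. In the cube of side $8k$, consider the line in direction $1$ whose other coordinates are minimal. Its two ends and all its legs in the first factor $U$ are outgoing. Applying $\bra{\st}$, $\ket{\fn}$ and $\pi_k\neq0$ to these legs kills every contraction, by Lemma \ref{lem:sound}. So this cube is not an injective region. By \eqref{eq:delta}, it remains to find one injective tuple in $\cL^d$.

Call a contraction \emph{truncated} if all its inner edges in the directions $2,\dots,n$ are restricted to $V'$. It suffices to find $\cA\in\cL^d$ whose truncated contractions on some grid span everything. Indeed, multiply $V''$ by a scalar $\theta$ on each upper leg in these directions. This preserves $\cL$. After undoing the scaling on the outgoing edges, the contractions are polynomial in $\theta$, and at $\theta=0$ they are the truncated ones. So they span everything for generic $\theta$.

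Cut the grid of size $N\times(N+2)\times\dots\times(N+2)$ into pieces $G_\eta$, for $\eta=(\eta_2,\dots,\eta_n)\in\{-,0,+\}^{n-1}$. Here $\eta_i$ records whether the $i$-th coordinate is minimal, intermediate or maximal. If $\eta$ has $c$ nonzero entries, then $G_\eta$ is an $(n-c)$-dimensional cube of side $N$. Each of its vertices has $c$ normal legs $V$ pointing outwards and $c$ normal legs $V'$ pointing inwards. Fixing basis vectors on the inward legs of the tensors in $\cA$, we obtain $d(D-7b)^c$ \emph{slices} in
\[
V^{\ot c}\ot\End(H)\ot\End(V')^{\ot(n-1-c)}.
\]

For each $\eta$ separately, some $\cA\in\cL^d$ has slices spanning a full subspace. We prescribe the slices and set all other entries to zero. For $\eta=(-,\dots,-)$ we may choose any $du$ elements of $\cM$, and Lemma \ref{lem:edge} applies. For every other $\eta$, some lower leg lies in $V'$, so no control letter occurs. By (M2) and (M3) we may then choose any slices in $V^{\ot c}\ot\cP\ot\End(V')^{\ot(n-1-c)}$. Lemma \ref{lem:full} applies, since $d\ge2$ and $d(D-7b)^c\ge\frac32D^c$.

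The space $\cL^d$ is irreducible. By Remark \ref{rem:open}, there are therefore one $N$ and one $\cA\in\cL^d$ that work for all $\eta$. Start with $G_{(0,\dots,0)}$, and add the other pieces in order of increasing $c$. A new piece is attached exactly along its inward legs. By induction, the region built so far supplies arbitrary tensors on these legs, independently of its other open legs. Since the slices are full, the enlarged region again gives all tensors. So the truncated contractions on the whole grid span everything.
\end{proof}

\section{Main theorem}

We use three standard properties of $B$. It is increasing, and it eventually exceeds every total computable function \cite{Rado}. Moreover, for every partial computable function $g$ there is a constant $c_g$ such that
\begin{equation}\label{eq:BB}
g(i)\le B(i+c_g)\qquad\text{whenever $g(i)$ is defined.}
\end{equation}
Indeed, a machine can write $i$ in unary using $i$ states, and then compute $g(i)$ in unary.

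\begin{theorem}\label{thm:main}
For every $n\ge2$ there are constants $c$ and $D_0$ such that the following holds for all $D\ge D_0$ and $d\ge2$.
\begin{enumerate}
\item[(a)] $C(n,D,d)\le B^{\,dD^{2n}+2}(D)$.
\item[(b)] If $d\le D^2/2$, then $C(n,D,d)\ge B^h(D)$ for an integer
\[
h\ge\Bigl(1-\frac d{D^2}-cD^{-1/4}\Bigr)\,dD^{2n}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Only the span of $\cA$ matters, so we may assume $d\le D^{2n}$. Put $P=dD^{2n}$. Let $X_N\subseteq\CC^P$ be the set of tuples for which the cube of side $N$ is not an injective region. As in \cite{MSV}, it is cut out by minors, which are integer polynomials computable from $(D,d,N)$. The sets $X_N$ decrease to a limit $X_\infty$, and $X_N=X_\infty$ implies $C(n,D,d)\le N$. Below, components are irreducible components over $\mathbb Q$. They and their dimensions are computable \cite{GTZ}.

Call $N$ \emph{$j$-stable} if $X_N$ and $X_\infty$ have the same components of dimension at least $j$. The number $t_{P+1}=D$ is trivially $(P+1)$-stable. Suppose that $t_{j+1}$ is $(j+1)$-stable. Then so is every $N\ge t_{j+1}$. For such $N$, each $j$-dimensional component of $X_\infty$ is a component of $X_N$. Otherwise it would lie in a component of $X_N$ of larger dimension, which is also a component of $X_\infty$.

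Let $g(D,d,j,t,e)$ be the least $N\ge t$ for which $X_N$ has exactly $e$ components of dimension $j$. This is a partial computable function. Let $e_j$ be the number of $j$-dimensional components of $X_\infty$. By the above,
\[
t_j=g(D,d,j,t_{j+1},e_j)
\]
is defined and $j$-stable, and $e_j$ is at most the number of components of $X_{t_{j+1}}$.

Encode tuples by integers. Since $t_{j+1}\ge D$, the code of $(D,d,j,t_{j+1},e_j)$ is at most $f(t_{j+1})$. Here $f$ is a total computable function with $f(t)\ge t$, which depends only on $n$. Applying \eqref{eq:BB} to the function $2f\circ g$ gives a constant $c'$ such that, for $D\ge c'$,
\[
2f(t_j)\le B\bigl(f(t_{j+1})+c'\bigr)\le B\bigl(2f(t_{j+1})\bigr).
\]
Hence $C(n,D,d)\le t_0\le B^{P+1}(2f(D))\le B^{P+2}(D)$ for large $D$.

(b) Let $h$ be as in \eqref{eq:h}. Number the Turing machines effectively, and let $\mathcal T(t)$ be the finite set of numbers of machines with $t$ states. Put $T_0=D$. Call $e=(e_1,\dots,e_h)$ a \emph{tower} if, for each $i$, we have $e_i\in\mathcal T(T_{i-1})$ and machine $e_i$ halts, after $T_i$ steps say. To a tower we associate the polynomial
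\[
F_e(x)=\prod_{i=1}^h\ \prod_{a\in\mathcal T(T_{i-1})\setminus\{e_i\}}(x_i-a).
\]
Clearly $F_e(e)\ne0$. If $e'\ne e$ is another tower, the first index at which they differ shows that $F_e(e')=0$.

Let $E$ search for all towers by dovetailing, and print $F_e$ after it has simulated all machines in $e$ step by step. Let $x$ be a tower in which every machine has the largest possible running time, so that $T_h=B^h(D)$. The only printed polynomial that does not vanish at $x$ is $F_x$. Thus $B^h(D)\le\tau(x)<\infty$, and Proposition \ref{prop:peps} completes the proof.
\end{proof}

Define the \emph{height} of a number $N\ge D$ as the largest $h$ with $B^h(D)\le N$.

\begin{corollary}
Fix $n\ge2$, and let $D\to\infty$ with $2\le d=o(D^2)$. Then $C(n,D,d)$ has height $(1+o(1))\,dD^{2n}$.
\end{corollary}

In particular, no fixed number of busy beaver functions suffices, even for qubits.

\begin{corollary}
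Let $n\ge2$, let $f$ be a total computable function and let $k\ge0$. Then $C(n,D,2)>B^k(f(D))$ for all large $D$.
\end{corollary}

\begin{proof}
For large $D$ we have $B^k(f(D))\le B^{k+1}(D)$, and Theorem \ref{thm:main}(b) applies.
\end{proof}

The constant in \cite{MSV} can also be chosen independently of $d$. For this version we obtain the following.

\begin{corollary}
For fixed $n\ge2$ and large $D$, the height of $\max_dC(n,D,d)$ lies between $(\frac14-o(1))D^{2n+2}$ and $D^{4n}+2$.
\end{corollary}

\begin{proof}
The maximum is attained at $d=D^{2n}$. Apply Theorem \ref{thm:main}(a) with this $d$, and Theorem \ref{thm:main}(b) with $d=\lfloor D^2/2\rfloor$.
\end{proof}

We have not determined the exact order of this last height.

\end{document}
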